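\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\Fa}{\mathcal F_{\alpha,q}}
\newcommand{\Ff}{\mathcal F_{\rm fin}}
\newcommand{\Fh}{\widehat{\mathcal F}}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\M}{\mathrm{vN}(G_{\alpha,q}(H_\R))}
\newcommand{\Gq}{\Gamma_q(H_\R)}
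\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Nest}{\mathrm{Nest}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Joint distribution and von Neumann algebra\\ of the Gaussian process of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the $(\alpha,q)$-Gaussian process of Bo\.zejko, Ejsmont and Hasebe for every $q\in(-1,1)$, every $\alpha$ and every number $d\ge2$ of generators. For finite $d$ there is a critical value $\alpha_c(q,d)\in(0,1)$, of order $d^{-1/2}$. If $|\alpha|\le\alpha_c$, the process is unitarily equivalent to the $q$-Gaussian process and generates the factor $\Gamma_q(\R^d)$. If $|\alpha|>\alpha_c$, exactly one irreducible summand is added and the algebra is $\Gamma_q(\R^d)\oplus\BB(\ell^2)$. The joint vacuum distribution is the sum of a part with an explicit density relative to the $q$-Gaussian trace and of at most one multiple of a pure state. For $d=\infty$ and $\alpha\neq0$ the process is irreducible. This answers the questions of the three authors on factoriality and on the completely bounded approximation property, and extends Ricard's theorem on $t$-Gaussians from $q=0$ to all $q$.
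\end{abstract}

\section{Introduction}
We study the generalized Gaussian process which Bo\.zejko, Ejsmont and Hasebe \cite{BEH} associated with the Coxeter groups of type B. Let $H$ be the complexification of a separable real Hilbert space $H_\R$ of dimension $d$, and let $x\mapsto\bar x$ be a self-adjoint involution of $H_\R$, extended linearly to $H$. The creation and annihilation operators on the $(\alpha,q)$-Fock space $\Fa$ obey
\begin{equation}\label{ccr}
b_{\alpha,q}(x)b^*_{\alpha,q}(y)-q\,b^*_{\alpha,q}(y)b_{\alpha,q}(x)=\langle x,y\rangle I+\alpha\langle\bar x,y\rangle q^{2N},
\end{equation}
where $N$ is the number operator. The process consists of the operators $G_{\alpha,q}(x)=b_{\alpha,q}(x)+b_{\alpha,q}^*(x)$, $x\in H_\R$. At $\alpha=0$ it is the $q$-Gaussian process of Bo\.zejko and Speicher \cite{BS91}, whose von Neumann algebra and trace we denote by $\Gq$ and $\tau$.

The main results of \cite{BEH} describe the vacuum distribution. A single operator has a $q$-Meixner--Pollaczek density \cite[Theorem 3.3]{BEH}. For several operators the distribution is given through its moments, which are sums over pair partitions \cite[Theorem 3.7, Corollary 3.9]{BEH}. The analytic nature of this joint distribution remained unknown, and that paper closes by asking whether the generated von Neumann algebra $\M$ is a factor and whether it has the completely bounded approximation property. Later work has provided a central limit theorem \cite{BlE}, Poisson type operators \cite{E} and a double Fock space of type B \cite{BE}.

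To our knowledge the two questions have been answered only when one of the parameters vanishes. For $\alpha=0$ and $d\geq2$ the algebra is a factor by Ricard \cite{R05}, is not injective by Nou \cite{N04}, and has the weak$^*$ complete metric approximation property by Avsec \cite{A11} (see also \cite{W19}). For $q=0$ and the trivial involution one obtains the $t$-Gaussian operators of \cite{BW01}, with $t=1/(1+\alpha)$. Wysocza\'nski \cite{W06} proved that infinitely many of them act irreducibly when $t\ne1$. For $2\le d<\infty$, Ricard \cite{R06} proved that they generate $\Gamma_0(\R^d)$ if $|\alpha|\le d^{-1/2}$ and $\Gamma_0(\R^d)\oplus\BB(\ell^2)$ otherwise. His theorem is the closest predecessor of ours. Its proof uses conditional freeness and the spectral analysis of one quadratic polynomial in the generators, and both are special to $q=0$.

Our aim is to treat all parameters. We call $\alpha\in\R$ \emph{admissible} if the symmetrization operators of type B are strictly positive. Every $\alpha\in(-1,1)$, which is the range of \cite{BEH}, is admissible, and Proposition \ref{equiv} gives the exact range. For $d<\infty$ take an orthonormal basis $(e_i)$ of $H_\R$ and put
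\[
m_{2k}=\sum_{\pi\in\mathcal P_2(2k)}q^{\Cr(\pi)+2\Nest(\pi)}\sum_{\substack{i_1,\dots,i_{2k}\\ i_a=i_b\text{ for }\{a,b\}\in\pi}}e_{i_1}\otimes\dots\otimes e_{i_{2k}},
\]
where $\Cr$ and $\Nest$ count the crossing and the nested pairs of blocks of a pair partition. With $P_n$ the $q$-symmetrization operator and $\langle\cdot,\cdot\rangle_{0,0}$ the undeformed inner product, the critical value $\alpha_c=\alpha_c(q,d)$ is
\begin{equation}\label{alphac}
\alpha_c=\lim_{k\to\infty}\langle m_{2k},P_{2k}^{-1}m_{2k}\rangle_{0,0}^{-1/(2k)}.
\end{equation}
We show that the limit exists, lies in $(0,1)$ and has order $d^{-1/2}$. Explicit bounds are given in Proposition \ref{bounds}.

\begin{theorem}\label{main}
Let $q\in(-1,1)$, $d\ge2$, and let $\alpha$ be admissible.
\begin{enumerate}[\rm(1)]
\item If $d<\infty$ and $|\alpha|\le\alpha_c$, the $(\alpha,q)$-Gaussian process is unitarily equivalent to the $q$-Gaussian process, and $\M\cong\Gq$.
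\item If $d<\infty$ and $|\alpha|>\alpha_c$, it is unitarily equivalent to the direct sum of the $q$-Gaussian process and an irreducible family acting on an infinite-dimensional subspace $\NN\subset\Fa$, and
\[
\M\cong\Gq\oplus\BB(\ell^2).
\]
\item If $d=\infty$ and $\alpha\ne0$, then $\M=\BB(\Fa)$.
\end{enumerate}
For $d<\infty$ and every noncommutative polynomial $p$,
\begin{equation}\label{lebesgue}
\langle\Omega,p(G_{\alpha,q})\Omega\rangle_{\alpha,q}=\tau\bigl(h^{-1}p(G_{0,q})\bigr)+\langle\psi,p(G_{\alpha,q})\psi\rangle_{\alpha,q}.
\end{equation}
Here $h\in\Gq$ is the positive injective operator \eqref{density}, $\tau(h^{-1})\le1$, $\psi=0$ in case {\rm(1)} and $0\neq\psi\in\NN$ in case {\rm(2)}.
\end{theorem}

Formula \eqref{lebesgue} is the Lebesgue decomposition of the joint distribution, and thus the multivariate form of \cite[Theorem 3.3]{BEH}. For $\alpha_c<|\alpha|<1$ every single operator $G_{\alpha,q}(x)$, $x\neq 0$, has a density, while the joint distribution has a singular part.

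The paper is arranged as follows. In Section 2 we compare the inner products and construct a noncommutative power series $u$ which yields a bounded intertwiner between the two processes. Its kernel is the orthogonal complement of the right ideal generated by $u$. Section 3 studies this ideal. The key step is Proposition \ref{dense}, from which we derive both the behaviour at $|\alpha|=\alpha_c$ and the irreducibility of the singular part. Theorem \ref{main} and its consequences are proved in Section 4.

\section{Fock spaces of type A and B and an intertwiner}
\subsection{Definitions}
Fix $q\in(-1,1)$ and $d\ge2$, and let $0^0=1$. Inner products are linear on the right, and $\kb{\xi}{\eta}$ is the operator $\langle\eta,\cdot\rangle\xi$. We write $[n]=(1-q^n)/(1-q)$, $[n]!=[1]\cdots[n]$ and $(s;q)_n=\prod_{k=0}^{n-1}(1-sq^k)$. The letter $C$ denotes varying constants that depend only on $q,d,\alpha$ and the involution. Put $Ax=\alpha\bar x$ and choose an orthonormal basis $(e_i)$ of $H_\R$ with $Ae_i=\alpha_ie_i$, $\alpha_i=\pm\alpha$.

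The Coxeter group $\Sigma(n)$ of type B acts on $H^{\otimes n}$: the generator $\pi_0$ applies the involution to the first factor, and $\pi_i$ exchanges the factors $i$ and $i+1$. If a reduced word for $\sigma$ has $l_1(\sigma)$ letters $\pi_0$ and $l_2(\sigma)$ other letters, one sets
\[
P^{(n)}_{\alpha,q}=\sum_{\sigma\in\Sigma(n)}\alpha^{l_1(\sigma)}q^{l_2(\sigma)}\sigma,\qquad \langle\xi,\eta\rangle_{\alpha,q}=\langle\xi,P^{(n)}_{\alpha,q}\eta\rangle_{0,0},\qquad P_n=P_{0,q}^{(n)}.
\]
The space $\Fa$ is the completion of $\Ff=\bigoplus_{n\ge0}H^{\otimes n}$, where $H^{\otimes0}=\C\Omega$. We write $\F=\F_{0,q}$ for the $q$-Fock space and $H_n\subset\F$ for its $n$-th level. \emph{Inner products, norms and adjoints without a subscript refer to $\F$.}

The space $\Fh=\prod_nH_n$ of formal series $\xi=\sum\xi_n$ is an algebra with unit $\Omega$ under the tensor product, which we write as $\xi\eta$. Let $L(\xi)\eta=\xi\eta$ and $\|\xi\|_1=\sum_n\|\xi_n\|$. The left and right creation operators are $\ell_i^*\xi=e_i\xi$ and $r_i^*\xi=\xi e_i$. Their adjoints satisfy $\ell_ie_j=r_ie_j=\delta_{ij}\Omega$, $\ell_ir_j=r_j\ell_i$ and
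\begin{equation}\label{leibniz}
\ell_i(\xi\eta)=(\ell_i\xi)\eta+(q^N\xi)(\ell_i\eta),\qquad r_i(\xi\eta)=\xi(r_i\eta)+(r_i\xi)(q^N\eta).
\end{equation}
The creation operator of type B is $r_i^*$, and $b_{\alpha,q}(e_i)=r_i+\alpha_iq^N\ell_i$ by \cite[Theorem 2.5]{BEH}. The proof of this formula, like that of \eqref{ccr}, is algebraic and covers all admissible $\alpha$. Thus
\begin{equation}\label{Gi}
s_i:=G_{0,q}(e_i)=r_i+r_i^*,\qquad G_i:=G_{\alpha,q}(e_i)=r_i+c_i,\qquad c_i:=r_i^*+\alpha_iq^N\ell_i.
\end{equation}
Let $w=\bigoplus w_n$ be the unitary of $\F$ that reverses the order of tensors, and let $\J$ be the antiunitary that agrees with $w$ on real tensors. For $\xi\in\Ff$ and $d<\infty$ let $W_\xi$ be the Wick polynomial, that is, the noncommutative polynomial with $W_\xi(s)\Omega=\xi$. It satisfies $W_\xi^*=W_{\J\xi}$.

We use the following known facts. The algebra $\Gq=\{s_i\}''$ is a $\mathrm{II}_1$ factor with trace vector $\Omega$ and modular conjugation $\J$ \cite{BS94,BKS97,R05}. By \cite{BS91} and \cite[Theorem 1]{B98},
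\begin{equation}\label{omega}
\omega\,(P_n\otimes I)\le P_{n+1}\le\frac{P_n\otimes I}{1-|q|},\qquad \omega^2=\frac1{1-q^2}\prod_{k\ge1}\frac{1-|q|^k}{1+|q|^k},\quad\omega>0,
\end{equation}
and the same holds with $I\otimes P_n$. By \cite{B99} (see also \cite{N04}),
\begin{equation}\label{haagerup}
P_{m+n}\le C\,P_m\otimes P_n,\qquad \|W_\xi(s)\|\le C(n+1)\|\xi\|\quad(\xi\in H_n).
\end{equation}
The first inequality gives $\|\xi\eta\|\le C\|\xi\|_1\|\eta\|$ and $\|\xi\eta\|\le C\|\xi\|\,\|\eta\|_1$. Since $\sum_ir_i^*r_i=(P_{n}\otimes I)^{-1}P_{n+1}$ on $H_{n+1}$, \eqref{omega} implies
\begin{equation}\label{column}
\omega\|\xi\|^2\le\sum_i\|r_i\xi\|^2\le(1-|q|)^{-1}\|\xi\|^2,\qquad\xi\perp\Omega,
\end{equation}
and likewise for the $\ell_i$.

\subsection{Comparison of inner products}
\begin{proposition}\label{equiv}
The number $\alpha$ is admissible if and only if $|\alpha q|<1$ and $1+\alpha_i>0$ for all $i$. In this case $\langle\xi,\eta\rangle_{\alpha,q}=\langle\xi,D\eta\rangle$ for a bounded, positive and invertible operator $D$ on $\F$.
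\end{proposition}
\begin{proof}
We use the standard representatives of the cosets of the symmetric group $S(n)$ in $\Sigma(n)$ (cf.\ \cite{S00}). The signed permutation $t_k=\pi_0\pi_1\cdots\pi_{k-1}$ moves the $k$-th entry to the front and changes its sign. For $k_1>\dots>k_j$ the product $t_{k_1}\cdots t_{k_j}$ therefore changes the signs of exactly the entries $k_1,\dots,k_j$. So each element of $\Sigma(n)$ is uniquely of the form $\sigma t_{k_1}\cdots t_{k_j}$ with $\sigma\in S(n)$. If $\sigma$ is written in reduced form, the lengths of these words have generating function $\prod_{k=1}^n(1+z^k)\frac{1-z^k}{1-z}$. This is the Poincar\'e polynomial of $\Sigma(n)$, so all the words are reduced. Hence
\[
P_{\alpha,q}^{(n)}=P_nD_n,\qquad D_n=(1+\alpha q^{n-1}t_n)\cdots(1+\alpha qt_2)(1+\alpha t_1).
\]
Under the stated conditions each factor is invertible, and the norms $\|D_n^{\pm1}\|_{0,0}$ are bounded uniformly in $n$, because the $t_k$ are unitary for $\langle\cdot,\cdot\rangle_{0,0}$. The conditions also hold for $\theta\alpha$, $0\le\theta\le1$. So $P_{\alpha,q}^{(n)}$ is joined to $P_n$ by a path of invertible self-adjoint operators, and is positive. Thus $D_n$ is positive on $H_n$, and $\|D_n^{\pm1}\|$ equals the spectral radius of $D_n^{\pm1}$, which is at most $\|D_n^{\pm1}\|_{0,0}$. Take $D=\bigoplus D_n$.

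Conversely, $P^{(1)}_{\alpha,q}=I+A$ gives $1+\alpha_i>0$. If $A$ is not scalar, this forces $|\alpha|<1$. If $A=aI$, then $P^{(2)}_{\alpha,q}=(1+a)(1+q\pi_1)(1+aq\pi_1)$ and $\pi_1$ has both eigenvalues $\pm1$, which forces $|aq|<1$.
\end{proof}

In particular $\Fa$ is the space $\F$ with an equivalent norm. \emph{From now on $d<\infty$}, except where the contrary is stated.

We shall need the reverse of the first inequality in \eqref{haagerup}. Its proof starts from an alternating identity of the kind used in \cite{BS94,MS03} to invert $P_n$.

\begin{lemma}\label{product}
We have $P_m\otimes P_n\le CP_{m+n}$ for all $m,n$. Thus the multiplication maps $H_m\otimes H_n\to H_{m+n}$ and their inverses are uniformly bounded.
\end{lemma}
\begin{proof}
Write $P_n=(P_k\otimes P_{n-k})R_{k,n-k}$, where $R_{k,n-k}$ is the usual sum over shuffles. Then $q^{\binom k2}(w_k\otimes I)R_{k,n-k}$ sends $x_1\cdots x_n$ to $\sum q^{\mathrm{inv}(\sigma)}x_{\sigma(1)}\cdots x_{\sigma(n)}$, the sum being over the $\sigma$ with $\sigma(1)>\dots>\sigma(k)$ and $\sigma(k+1)<\dots<\sigma(n)$. A permutation that occurs does so for exactly two values of $k$, namely $\sigma^{-1}(1)-1$ and $\sigma^{-1}(1)$. The alternating sum over $0\le k\le n$ is therefore zero. Multiplying it on the right by $P_n^{-1}$ we get
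\[
P_n^{-1}=\sum_{k=1}^nE_k\otimes P_{n-k}^{-1},\qquad E_k=(-1)^{k-1}q^{\binom k2}w_kP_k^{-1}.
\]
By iteration, $P_n^{-1}$ is the sum of $E_{k_1}\otimes\dots\otimes E_{k_j}$ over all compositions of $n$. Sorting the compositions of $m+n$ according to whether one part contains both $m$ and $m+1$ gives
\[
P_{m+n}^{-1}=P_m^{-1}\otimes P_n^{-1}+\sum_{j=1}^m\sum_{k=1}^nP_{m-j}^{-1}\otimes E_{j+k}\otimes P_{n-k}^{-1}.
\]
The $E_k$ are self-adjoint, as $w_k$ commutes with $P_k$. By \eqref{omega} we have $E_k\le|q|^{\binom k2}\omega^{-k}I$, $P_{m-j}^{-1}\otimes I\le(1-|q|)^{-j}P_m^{-1}$ and $I\otimes P_{n-k}^{-1}\le(1-|q|)^{-k}P_n^{-1}$. Hence
\[
P_{m+n}^{-1}\le\Bigl(1+\sum_{j,k\ge1}|q|^{\binom{j+k}2}\bigl(\omega(1-|q|)\bigr)^{-j-k}\Bigr)P_m^{-1}\otimes P_n^{-1},
\]
and the series converges.
\end{proof}

\subsection{The intertwiner and the critical value}
For $n\geq1$ the map $\xi\mapsto(r_i\xi)_i$ from $H_n$ to $H_{n-1}^d$ is injective by \eqref{column}, hence bijective. So the following definition makes sense for every real $\alpha$, admissible or not.

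\begin{definition}
Let $v\in\Fh$ be the unique series with
\begin{equation}\label{defv}
v_0=\Omega,\qquad r_iv=\alpha_i\,ve_i\quad(1\le i\le d),
\end{equation}
and let $u=v^{-1}\in\Fh$. Define mutually inverse operators $U,V$ on $\Ff$ by
\[
\langle\eta,U\xi\rangle=\langle u\eta,\xi\rangle,\qquad\langle\eta,V\xi\rangle=\langle v\eta,\xi\rangle\qquad(\eta\in\Fh,\ \xi\in\Ff).
\]
\end{definition}

Both series have only even components. For $q=0$ we have $u=\Omega-\sum_i\alpha_ie_i^2$, which corresponds to the relations between orthogonal polynomials in \cite[Section 3.2]{R06}. For $q\ne0$ the series $u$ is infinite, but its components decay faster than exponentially, as happens for the conjugate variables of Miyagawa and Speicher \cite{MS23}.

\begin{proposition}\label{intertwine}
\begin{enumerate}[\rm(1)]
\item $\ell_iv=\alpha_ie_iv$ for all $i$, and $\J v=v$.
\item $r_i(vg)=v\,(c_i^*g)$ for $g\in\Fh$. Moreover $Vr_i^*=c_iV$ and $W_\xi(G)\Omega=V\xi$.
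\item $\|u\|_1<\infty$. The operator $U$ extends to the bounded operator $L(u)^*$ on $\F$, which has dense range and satisfies $U\Omega=\Omega$ and $UG_i=s_iU$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $y=\ell_jv-\alpha_je_jv$. By \eqref{leibniz},
\[
r_iy=\alpha_i\bigl((\ell_jv)e_i+\delta_{ij}q^Nv\bigr)-\alpha_j\bigl(\alpha_ie_jve_i+\delta_{ij}q^Nv\bigr)=\alpha_iye_i.
\]
As $y_0=0$, induction on the level gives $y=0$. Consequently $\J v$ also satisfies \eqref{defv}.

(2) By \eqref{leibniz}, $r_i(vg)=v(r_ig+\alpha_ie_iq^Ng)=v(c_i^*g)$. By duality $Vr_i^*=c_iV$. Since $L(v)$ commutes with $r_i^*$, we also have $Vr_i=r_iV$. Thus $Vs_i=G_iV$, and $V\Omega=\Omega$.

(3) Taking $g=u$ in (2) gives $r_iu=-\alpha_ie_iq^Nu$. By \eqref{column}, $\|u_{n+2}\|\le C|q|^n\|u_n\|$, so $\|u\|_1<\infty$. The remaining claims follow from $U=V^{-1}$ on $\Ff$.
\end{proof}

Let $\I$ be the closure of $u\Ff$ in $\F$, so that $\ker U=\I^\perp$.

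\begin{remark}\label{scalar}
Choose $o_i\in\C$ with $|o_i|=1$ and $o_i^2\alpha_i=|\alpha|$. The automorphism $\mathcal O$ of $\Fh$ given by $e_i\mapsto o_ie_i$ is unitary on $\F$ and satisfies $r_i\mathcal O=o_i\mathcal Or_i$. Hence it carries $v$, $u$ and $\I$ to the corresponding objects for $A=|\alpha|I$. In questions about these three objects we may therefore assume that $A=\alpha I$ with $\alpha\geq0$.
\end{remark}

If $A=\alpha I$, then \eqref{defv} reads $\langle v,\xi e_i\rangle=\alpha\langle v,r_i\xi\rangle$. This recursion pairs the last letter with an earlier one, at the cost of a factor $q$ for each remaining letter between them. A crossing contributes one such letter and a nesting two. So $P_{2k}v_{2k}=\alpha^km_{2k}$. Until Theorem \ref{growth} shows that the limit exists, we read \eqref{alphac} as a lower limit. Then, for every $A$,
\[
\limsup_{k\to\infty}\|v_{2k}\|^{1/k}=|\alpha|/\alpha_c.
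\]

\begin{proposition}\label{bounds}
Let $t_+$ be the unique root in $(0,1)$ of
\[
d(1-q)(1+q^2)\,t=(1-qt)(1+q^2t).
\]
Then
\[
\frac{\omega}{d+q\omega}\le\alpha_c^2\le t_+<\min\Bigl\{1,\frac4{d(1-q)}\Bigr\}.
\]
In particular $\alpha_c(0,d)=d^{-1/2}$.
\end{proposition}
\begin{proof}
The equation has degree at most two and the difference of its sides changes sign between $0$ and $1$. So $t_+$ is well defined, and the last inequality follows from the equation. Put $R=\sum_i\ell_i^*\ell_i$ and $B=\sum_i\ell_i^2$. From $\ell_i\ell_j^*=\delta_{ij}+q\ell_j^*\ell_i$ we get $\sum_i\ell_i\ell_i^*=d+qR$ and $\ell_iB^*=(1+q)\ell_i^*+q^2B^*\ell_i$, and hence
\begin{equation}\label{BB}
BB^*=(1+q)d+q(1+q)^2R+q^4B^*B.
\end{equation}

\emph{Lower bound.} Let $A=I$ and $y_k=\langle v_{2k},Rv_{2k}\rangle$. For $k\ge1$ we have $y_k\ge\omega\|v_{2k}\|^2$. Proposition \ref{intertwine}(1) gives $y_{k+1}=d\|v_{2k}\|^2+qy_k\le(d/\omega+q)y_k$, so $\alpha_c^{-2}\le d/\omega+q$.

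\emph{Upper bound.} Let $A=\alpha I$ with $0<t:=\alpha^2<\min\{1,\alpha_c^2\}$, so that $v\in\F$. Let $\mu$ and $\sigma^2$ be the mean and the variance of $R$ in the unit vector $v/\|v\|$. From $\ell_iv=\alpha\ell_i^*v$ we obtain
\[
\mu=t(d+q\mu),\qquad Rv=\alpha B^*v,\qquad Bv=\alpha(d+qR)v.
\]
Then \eqref{BB} yields $\sigma^2+\mu^2=t(1+q)\bigl(d+q(1+q)\mu\bigr)+q^4(\mu^2+q^2t^2\sigma^2)$, that is,
\[
(1-q^6t^2)\sigma^2=(1+q)\mu\bigl(1+q^2t-(1-q)(1+q^2)\mu\bigr).
\]
Since $\sigma^2\geq0$ and $\mu=dt/(1-qt)$, we conclude that $t\le t_+$. As $t_+<1$, it follows that $\alpha_c^2\le t_+$.
\end{proof}

\section{The right ideal generated by $u$}
Throughout this section $A=\alpha I$ with $\alpha>0$. We work in $\F$ only, so $\alpha$ need not be admissible.

\subsection{Approximation of rank one operators}
For $\xi\in\Ff$ define $c(\xi)$ by linear extension of $c(e_{i_1}\cdots e_{i_n})=c_{i_n}\cdots c_{i_1}$, with $c(\Omega)=I$. By Proposition \ref{intertwine}(2), $V\xi=c(\xi)\Omega$. Let $\Theta$ be the bounded self-adjoint operator which equals $\alpha^nq^{\binom n2}w_n$ on $H_n$. One checks directly that $\Theta r_i^*=\alpha\ell_i^*q^N\Theta$ and $\alpha\Theta q^N\ell_i=r_i\Theta$. Therefore
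\begin{equation}\label{theta}
\Theta c_i=c_i^*\Theta,\qquad c(\xi)^*\Theta=\Theta c(\J\xi).
\end{equation}
The closure $\mathcal R$ of the range of $\Theta$ is $\F$ if $q\ne0$, and $H_0\oplus H_1$ if $q=0$.

Suppose that $\alpha>1$ and put $\kappa=\sqrt{\alpha(1-q)}$. For $e\in\{\pm e_1,\dots,\pm e_d\}$ define vectors of $\F$ by
\[
f_e=\sum_{a\ge0}\frac{e^a}{\kappa^a[a]!},\qquad g_e=\Theta f_e=\sum_{b\ge0}\frac{q^{\binom b2}\kappa^be^b}{(q;q)_b}=\prod_{k\ge0}(\Omega+\kappa q^ke).
\]
The last equality is Euler's identity.

\begin{lemma}\label{powers}
Let $\alpha>1$ and $S_n=c(e)^n/(\kappa^n[n]!)$. The sequence $(S_n)$ is bounded, and $S_n+S_{n+1}$ converges in norm to $(q^2;q^2)_\infty^{-1}\kb{f_e}{g_e}$.
\end{lemma}
\begin{proof}
We may assume $e=e_1$. Write $c(e)=X+K$ with $X=r_1^*$, $K=\alpha q^N\ell_1$, and put $Q=\alpha q^{2N}$. Then $KX=qXK+Q$, $QX=q^2XQ$ and $KQ=q^2QK$. Hence
\[
c(e)X^aQ^jK^b=X^{a+1}Q^jK^b+q^{a-1}[a]X^{a-1}Q^{j+1}K^b+q^{a+2j}X^aQ^jK^{b+1},
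\]
the middle term being absent for $a=0$. Using $[a+2j+b]=[a]+q^a[2j]+q^{a+2j}[b]$ we see by induction that $c(e)^n$ is the sum of the terms $X^aQ^jK^b$ with $a+2j+b=n$, with coefficients $[n]!/([a]!\,[b]!\,[2][4]\cdots[2j])$. In other words,
\[
S_n=\sum_{a+2j+b=n}\frac{X^a}{\kappa^a[a]!}\;\frac{q^{2jN}}{(q^2;q^2)_j}\;\frac{K^b}{\kappa^b[b]!}.
\]
We have $\|X^a\|\le C\|e^a\|=C\sqrt{[a]!}$, so the first factor has norm at most $C\alpha^{-a/2}$. The third has norm at most $C^{b}|q|^{\binom b2}$. The second converges in norm to $(q^2;q^2)^{-1}_\infty\kb\Omega\Omega$ as $j\to\infty$. Since $X^a\Omega=e^a$ and $(K^*)^b\Omega=\Theta e^b$, the claim follows by dominated convergence.
\end{proof}

The next statement is false for one generator. Its proof uses two orthogonal directions.

\begin{proposition}\label{dense}
If $\alpha>1$, the norm closure of $\{\Theta c(p):p\in\Ff\}$ contains $\kb y{y'}$ for all $y,y'\in\mathcal R$.
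\end{proposition}
\begin{proof}
Let $\GG$ be the smallest closed subspace that contains $g_{e_1}$ and is invariant under all $c_i^*$. By Lemma \ref{powers} the closure in question contains $\kb{g_{e_1}}{g_{e_1}}$. By \eqref{theta} it is stable under left multiplication by $c_i^*$ and right multiplication by $c_i$. So it contains $\kb y{y'}$ for $y,y'\in\GG$, and it suffices to prove $\mathcal R\subset\GG$.

A closed subspace invariant under the $c_i^*$ is invariant under each $\kb{g_e}{f_e}$, and $\langle f_e,g_{e'}\rangle=1$ for $e\perp e'$. Since $d\ge2$, it follows that $\GG$ contains every $g_{\pm e_i}$ and is generated by any one of these vectors. If $q=0$, then $g_e=\Omega+\kappa e$ and we are done.

Let $q\ne0$ and $\eta=g_{e_2}-g_{-e_2}$. As $r_1\eta=0$, \eqref{leibniz} gives $(c_1^*)^n\eta=((c_1^*)^n\Omega)(q^{nN}\eta)$. The vector $\eta$ has only odd components, so $q^{-n}q^{nN}\eta\to2\kappa(1-q)^{-1}e_2$ in $\|\cdot\|_1$. By Lemma \ref{powers} for $e=e_1$, the vectors
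\[
q^{-n}S_n^*\eta+q^{-n-1}S_{n+1}^*\eta\in\GG
\]
converge to a nonzero multiple of $g_{e_1}e_2$. Thus the closed subspace $\{y\in\GG:ye_2\in\GG\}$ contains $g_{e_1}$. It is invariant under the $c_i^*$, because
\[
c_i^*(ye_2)=\delta_{i2}\,y+q\,(c_i^*y)e_2.
\]
So it equals $\GG$, that is, $\GG$ is invariant under $r_2^*$. Any two distinct indices can play the roles of $1$ and $2$, so $\GG$ is invariant under all $r_i^*$.

The entire functions $\chi_\pm(z)=\prod_{k\ge0}(1\pm\kappa q^kz)$ have no common zero. Hence $\chi_+\varphi_++\chi_-\varphi_-=1$ for some entire functions $\varphi_\pm$. Then
\[
\Omega=\varphi_+(r_1^*)g_{e_1}+\varphi_-(r_1^*)g_{-e_1}\in\GG,
\]
and therefore $\GG=\F$.
\end{proof}

\subsection{Growth of the series $v$}
\begin{theorem}\label{growth}
For all $k\ge0$ we have $C^{-1}(\alpha/\alpha_c)^k\le\|v_{2k}\|\le C(\alpha/\alpha_c)^k$.
\end{theorem}
\begin{proof}
Put $x_n=\|v_n\|$ and let $m,n$ be even. By \eqref{defv}, \eqref{omega} and \eqref{column}, the ratio $x_{n+2}/(\alpha x_n)$ lies between two positive constants that depend only on $q$ and $d$. Since $v_{2k}$ is proportional to $\alpha^k$, it is enough to prove the theorem for one $\alpha$. We take $\alpha>1$ so large that $x_{n+2}\ge2d\,x_n$. Then the Hilbert--Schmidt norm of $V$ on $H_n$ satisfies
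\[
\|V|_{H_n}\|_{\rm HS}^2=\sum_{j=0}^{n/2}\|L(v_{n-2j})|_{H_{2j}}\|_{\rm HS}^2\le C\sum_{j=0}^{n/2}d^{2j}x_{n-2j}^2\le C_0x_n^2.
\]
For $T\in\BB(\F)$ let $\beta_T$ be the linear functional $\xi\otimes\eta\mapsto\langle V\J\eta,TV\xi\rangle$ on the Hilbert space $H_m\otimes H_n$. Then $\|\beta_T\|\le C_0\|T\|x_mx_n$, and $\|\beta_T\|=x_mx_n$ for $T=\kb\Omega\Omega$. By \eqref{theta},
\begin{equation}\label{buffer}
\langle v,\xi p\eta\rangle=\langle\Omega,c(\eta)c(p)c(\xi)\Omega\rangle=\beta_{\Theta c(p)}(\xi\otimes\eta),\qquad p\in\Ff.
\end{equation}
Taking $p=\Omega$ and using Lemma \ref{product} we get $x_{m+n}\le Cx_mx_n$. Next use Proposition \ref{dense} to fix $p\in\Ff$ such that $\Theta c(p)$ is within $1/(2C_0)$ of $\kb\Omega\Omega$. For this $p$, \eqref{buffer} gives
\[
\tfrac12x_mx_n\le\|\beta_{\Theta c(p)}\|\le C\sum_k\|p_k\|\,x_{m+n+k}\le Cx_{m+n},
\]
because the sum is finite. Thus $\log x_{m+n}-\log x_m-\log x_n$ is bounded. Fekete's lemma, applied in both directions, shows that $\lambda=\lim_k k^{-1}\log x_{2k}$ exists and that $\log x_{2k}-k\lambda$ is bounded. By definition $e^\lambda=\alpha/\alpha_c$.
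\end{proof}

\begin{lemma}\label{boundedcomp}
If $g\in\F$ and $\sup_n\|(vg)_n\|<\infty$, then $g\in\I$.
\end{lemma}
\begin{proof}
The vector $y^{(n)}=u\sum_{k\le n}(vg)_k\in\I$ agrees with $g$ at the levels up to $n$. For $k\geq1$ its component at level $n+k$ has norm at most a fixed multiple of $\sum_{j\ge k}\|u_j\|$, which is square summable in $k$. So $(y^{(n)})$ is bounded and converges weakly to $g$.
\end{proof}

Theorem \ref{growth} allows us to take $g=\Omega$ up to and including the critical value. Since $\I$ is invariant under the $r_i^*$, we obtain the following.

\begin{corollary}\label{subcritical}
If $\alpha\le\alpha_c$, then $\I=\F$.
\end{corollary}

\subsection{Invariant subspaces}
\begin{proposition}\label{maximal}
Let $\K\subset\F$ be a closed subspace that is invariant under all $c_i^*$. Then $\Omega\in\K$ or $\K\subset\I$.
\end{proposition}
\begin{proof}
Suppose that $g\in\K\setminus\I$. We first produce a rapidly decaying vector in $\K$, and then apply Proposition \ref{dense} to it.

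\emph{Step 1.} Let $\Phi(n,l)$ be the Hilbert--Schmidt norm of the antilinear map $\xi\mapsto(c(\xi)^*g)_l$ from $H_n$ to $H_l$, and put
\[
M(n,l)=\max\{\Phi(n',l'):n'\le n,\ l'\ge l\}.
\]
Since $\langle c(\xi)^*g,\Omega\rangle=\langle vg,\xi\rangle$, we have $\Phi(n,0)=\|(vg)_n\|$. So $M(n,0)\to\infty$ by Lemma \ref{boundedcomp}. Consider the expansion
\[
c_{i_1}^*\cdots c_{i_n}^*=r_{i_1}\cdots r_{i_n}+\alpha\sum_{k=0}^{n-1}r_{i_1}\cdots r_{i_k}\,\ell_{i_{k+1}}^*q^N\,c_{i_{k+2}}^*\cdots c_{i_n}^*.
\]
For $y\in H_{l+k}$, the antilinear map $e_{i_1}\cdots e_{i_k}\mapsto r_{i_1}\cdots r_{i_k}y$ on $H_k$ has Hilbert--Schmidt norm at most $C\|y\|$. Indeed, this is the norm of the functional $\eta\otimes\xi\mapsto\langle y,\eta\xi\rangle$ on $H_l\otimes H_k$. In the $k$-th term of the expansion we identify $H_n$ with $H_k\otimes H\otimes H_{n-k-1}$, which by Lemma \ref{product} changes Hilbert--Schmidt norms by a bounded factor. For $l\geq1$ this gives
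\begin{equation}\label{Phi}
\Phi(n,l)\le C\|g_{n+l}\|+C\sum_{k=0}^{n-1}|q|^{l+k-1}\Phi(n-k-1,l+k-1),
\end{equation}
and hence
\begin{equation}\label{Mrec}
M(n,l)\le C_1\|g\|+C_1|q|^{l-1}M(n,l-1).
\end{equation}

\emph{Step 2.} Fix $l_0$ with $C_1|q|^{l_0-1}\le1/2$. By \eqref{Mrec}, for large $n$ the maximum $M(n,0)$ is attained at some $(n',l')$ with $l'<l_0$. As $\dim H_{l'}\le d^{l_0}$, there is a unit vector $\xi\in H_{n'}$ such that
\[
y^{(n)}=c(\xi)^*g/M(n,0)\in\K\qquad\text{satisfies}\qquad\|y^{(n)}_{l'}\|\ge d^{-l_0/2}.
\]
We have $\|y^{(n)}_0\|\le1$, and \eqref{Phi} gives $\|y_l^{(n)}\|\le C\|g_{n'+l}\|/M(n,0)+C|q|^{l-1}$ for $l\ge1$. So $(y^{(n)})$ is bounded and has a weak limit point $y\in\K$. The levels below $l_0$ span a finite-dimensional space, so $y\ne0$. Moreover, iterating \eqref{Mrec},
\begin{equation}\label{smooth}
\|y_l\|\le\limsup_{n\to\infty}\frac{M(n,l)}{M(n,0)}\le C_1^l|q|^{\binom l2}.
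\end{equation}

\emph{Step 3.} For small $\delta\in(0,1)$ let $\tilde c_i$ and $\tilde\Theta$ be the operators that belong to the parameter $\alpha/\delta^2>1$. On $H_l$ the operator $\delta^N\tilde\Theta$ equals $(\alpha/\delta)^lq^{\binom l2}w_l$. If $\delta<\alpha/C_1$, then \eqref{smooth} shows that $y=\delta^N\tilde\Theta f$ with $0\ne f\in\mathcal R$. Furthermore $c_i^*\delta^N=\delta\,\delta^N\tilde c_i^*$. By \eqref{theta} it follows that $\delta^N\tilde\Theta\tilde c(p)f\in\K$ for all $p\in\Ff$. By Proposition \ref{dense} we may let $\tilde\Theta\tilde c(p)$ tend to $\kb\Omega f$, and so $\Omega\in\K$.
\end{proof}

\begin{theorem}\label{twosided}
Let $\alpha>\alpha_c$. Then $\Omega\notin\I$. If $g,g'\in\F$ satisfy $vg=g'v$ in $\Fh$, then $g\in\C\Omega+\I$.
\end{theorem}
\begin{proof}
Put $\rho_0=(\alpha_c/\alpha)^{1/2}<1$, and write $\xi_\rho=\rho^N\xi$ for $0<\rho<\rho_0$. By Theorem \ref{growth}, $v_\rho\in\F$ and $\|v_\rho\|\to\infty$ as $\rho\uparrow\rho_0$, whereas $\|q^Nv_\rho\|$ stays bounded. For $g\in\F$ we have $\|g_\rho\|_1\le C\|g\|$, and hence $\|v_\rho g_\rho\|\le C\|v_\rho\|\,\|g\|$. Below, limits are taken along a fixed free ultrafilter on a sequence $\rho\uparrow\rho_0$. The subspace
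\[
\K=\{g\in\F:\lim\|v_\rho g_\rho\|/\|v_\rho\|=0\}
\]
is closed, contains $u\Ff$ and does not contain $\Omega$. It is invariant under the $c_i^*$, because $v_\rho(c_i^*g)_\rho=\rho^{-1}r_i(v_\rho g_\rho)$ by Proposition \ref{intertwine}(2). So $\K=\I$ by Proposition \ref{maximal}, and the first assertion follows.

Now let $vg=g'v$, and define a bounded functional on $\BB(\F)$ by
\[
\Lambda(T)=\lim\frac{\langle v_\rho,T(v_\rho g_\rho)\rangle}{\|v_\rho\|^2}.
\]
After subtracting $\Lambda(I)\Omega$ from $g$ and $g'$ we may assume $\Lambda(I)=0$, and we must then show $g\in\K$. By Proposition \ref{intertwine}(1) and \eqref{leibniz},
\[
\ell_iv_\rho=\rho^2\alpha\,\ell_i^*v_\rho,\qquad\ell_i(v_\rho g_\rho)=\rho^2\alpha\,\ell_i^*(v_\rho g_\rho)+(q^Nv_\rho)(\ell_ig_\rho).
\]
The last term is bounded in $\F$. Therefore
\begin{equation}\label{SD}
\Lambda(\ell_i^*T)=\alpha_c\Lambda(\ell_iT),\qquad\Lambda(T\ell_i)=\alpha_c\Lambda(T\ell_i^*).
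\end{equation}
Let $n\ge1$ and suppose that $\Lambda$ vanishes on all words in the $\ell_i,\ell_i^*$ of length less than $n$. Let $\nu$ be the maximum of $|\Lambda|$ on the words of length $n$. Modulo shorter words, each of these equals a power of $q$ times a word in which all $\ell_i^*$ precede all $\ell_j$. Such a word begins with some $\ell_i^*$ or ends with some $\ell_j$. So \eqref{SD} gives $\nu\le\alpha_c\nu$, and $\nu=0$ because $\alpha_c<1$ by Proposition \ref{bounds}. By induction, $\Lambda$ vanishes on the C$^*$-algebra generated by the $\ell_i$.

The operators $L(g'_\rho)^*$ belong to this algebra and converge in norm, as $\rho\uparrow\rho_0$, to some $T$. Since $v_\rho g_\rho=L(g'_\rho)v_\rho$, we conclude that
\[
\lim\frac{\|v_\rho g_\rho\|^2}{\|v_\rho\|^2}=\lim\frac{\langle v_\rho,L(g'_\rho)^*(v_\rho g_\rho)\rangle}{\|v_\rho\|^2}=\Lambda(T)=0.\qedhere
\]
\end{proof}

\section{Gaussian operators of type B}
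\subsection{Decomposition of the process and of the vacuum state}
We return to an arbitrary involution and an admissible $\alpha$. By Remark \ref{scalar}, Theorem \ref{growth}, Corollary \ref{subcritical} and Theorem \ref{twosided} hold with $|\alpha|$ in place of $\alpha$. (For $\alpha=0$ we simply have $u=\Omega$.)

\begin{proof}[Proof of Theorem \ref{main}]
Let $d<\infty$ and $\NN=\ker U=\I^\perp$. By Corollary \ref{subcritical} and Theorem \ref{twosided}, $\NN=0$ if and only if $|\alpha|\le\alpha_c$.

\emph{The absolutely continuous part.} Regard $U$ as an operator from $\Fa$ to $\F$. Its adjoint is then $D^{-1}L(u)$. By Proposition \ref{intertwine}(3), $U$ has dense range and intertwines the self-adjoint operators $G_i$ and $s_i$. So $\NN$ reduces the $G_i$ in $\Fa$, and $h'=UD^{-1}L(u)$ is a positive injective element of $\Gq'$. In the polar decomposition $U=(h')^{1/2}Z$, the operator $Z$ is a unitary from $\Fa\ominus\NN$ onto $\F$, and $ZG_i=s_iZ$. This proves (1). Put
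\begin{equation}\label{density}
h=\J h'\J=\J L(u)^*D^{-1}L(u)\J\in\Gq.
\end{equation}
Since $\Omega=U\Omega=(h')^{1/2}Z\Omega$, we have $(h'+\varepsilon)^{-1/2}\Omega\to Z\Omega$ as $\varepsilon\downarrow0$. Also $(h'+\varepsilon)^{-1}\Omega=(h+\varepsilon)^{-1}\Omega$. Hence for $x\in\Gq$,
\[
\langle Z\Omega,xZ\Omega\rangle=\lim_{\varepsilon\downarrow0}\tau\bigl(x(h+\varepsilon)^{-1}\bigr).
\]
The case $x=I$ shows that $\tau(h^{-1})\le1$, so the limit is $\tau(h^{-1}x)$. This gives \eqref{lebesgue}, with $\psi$ the orthogonal projection of $\Omega$ onto $\NN$ in $\Fa$. The vector $\Omega$ is cyclic for the $G_i$, so $\psi\ne0$ whenever $\NN\ne0$.

\emph{The singular part is irreducible.} Let $|\alpha|>\alpha_c$. Let $Y$ be a self-adjoint operator on $\Fa$ that commutes with the $G_i$ and has range in $\NN$, and put $g=DY\Omega\in\F$. For $\xi\in\Ff$,
\[
\langle vg,\xi\rangle=\langle g,V\xi\rangle=\langle\Omega,YW_\xi(G)\Omega\rangle_{\alpha,q}.
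\]
Replacing $\xi$ by $\J\xi$ replaces $W_\xi$ by $W_\xi^*$, and so conjugates this number. This means that $vg=\J(vg)=(\J g)(\J v)=(\J g)v$. By Theorem \ref{twosided}, $g-\lambda\Omega\in\I$ for some $\lambda\in\C$. As $D\Omega=\Omega$, we get
\[
\langle\eta,Y\Omega-\lambda\Omega\rangle_{\alpha,q}=\langle\eta,g-\lambda\Omega\rangle=0\qquad(\eta\in\NN).
\]
Hence $Y\psi=Y\Omega=\lambda\psi$. Since $\psi$ is cyclic in $\NN$, $Y$ is scalar on $\NN$. Thus the $G_i$ act irreducibly on $\NN$.

The algebra $\Gq'$ has no minimal projection, so no nonzero operator intertwines the $G_i|_\NN$ with the $s_i$. The commutant of the process is therefore $\Gq'\oplus\C$, and $\M\cong\Gq\oplus\BB(\NN)$.

\emph{The singular part is infinite-dimensional.} Suppose that $\I$ has finite codimension $k\ge1$. By \eqref{omega}, the map $(\eta_i)\mapsto\sum_i\eta_ie_i$ is an isomorphism of $\F^d$ onto $\Omega^\perp$. So $\sum_i\I e_i$ is closed and has codimension $dk+1$ in $\F$. But $\I\subset\C u+\sum_i\I e_i$, which gives $k\ge dk$, a contradiction. This proves (2).

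\emph{Infinitely many generators.} Let $d=\infty$ and $\alpha\ne0$. For one of the signs $a=\pm\alpha$ there are infinitely many $i$ with $\alpha_i=a$. Along these indices the operators $b_i=b_{\alpha,q}(e_i)=r_i+aq^N\ell_i$ are uniformly bounded and tend to zero on simple tensors, hence strongly. By \eqref{ccr}, with adjoints now taken in $\Fa$,
\[
G_i^2=b_i^2+(b_i^*)^2+(1+q)b_i^*b_i+I+aq^{2N}\longrightarrow I+aq^{2N}
\]
in the weak operator topology. So $\M$ contains $q^{2N}$, and with it the projection onto $\C\Omega$. As $\Omega$ is cyclic, (3) follows.
\end{proof}

\begin{example}
Let $q=0$ and let the involution be trivial. Then $u=\Omega-\alpha\sum_ie_i^2$ and $D=1+\alpha$ on $\Omega^\perp$, so \eqref{density} gives
\[
h=1+\alpha d-\frac{\alpha}{1+\alpha}\sum_is_i^2.
\]
The admissible range is $\alpha>-1$, and $\alpha_c=d^{-1/2}$. We recover the theorem of \cite{R06} for all $t=1/(1+\alpha)>0$.
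\end{example}

\subsection{Factoriality and approximation property}
\begin{corollary}
Let $q\in(-1,1)$, $2\le d\le\infty$, and let $\alpha\ne0$ be admissible.
\begin{enumerate}[\rm(1)]
\item $\M$ is a factor if and only if $d=\infty$ or $|\alpha|\le\alpha_c(q,d)$.
\item $\M$ has the weak$^*$ completely bounded approximation property with constant $1$. It is injective if and only if $d=\infty$.
\item The vacuum state is faithful if and only if $d<\infty$ and $|\alpha|\le\alpha_c(q,d)$.
\item For $d<\infty$ the map $G_i\mapsto s_i$ extends to a $*$-homomorphism from $C^*(I,G_1,\dots,G_d)$ onto $C^*(I,s_1,\dots,s_d)$. Its kernel is the algebra of compact operators on $\NN$.
\end{enumerate}
\end{corollary}
\begin{proof}
The factor $\Gq$ is not injective \cite{N04} and has the approximation property with constant $1$ \cite{A11,W19}, while $\BB(\ell^2)$ is semidiscrete. So (1) and (2) follow from Theorem \ref{main}. So does (3), because $\tau(h^{-1}\,\cdot\,)$ is faithful and a vector functional on $\BB(\ell^2)$ is not.

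In (4) the homomorphism is $x\mapsto ZxZ^*$, and its kernel consists of operators supported on $\NN$. By \eqref{Gi}, $p(G)-p(s)$ is compact for every polynomial $p$. If $p_n(G)\to x$ and $p_n(s)\to0$, then $x$ is thus compact. Now let $\NN\ne0$. If the kernel were zero, then \eqref{haagerup} would give
\[
|\langle v,\xi\rangle|=|\langle\Omega,W_\xi(G)\Omega\rangle_{\alpha,q}|\le\|W_\xi(s)\|\le C(n+1)\|\xi\|\qquad(\xi\in H_n),
\]
contrary to Theorem \ref{growth}. A nonzero ideal of an irreducible algebra is irreducible, so the kernel contains all compact operators on $\NN$.
\end{proof}

\begin{center} Open Problems and Remarks
\end{center}
\begin{itemize}
\item For $q\ne0$ the critical value is determined by \eqref{alphac} and estimated in Proposition \ref{bounds}, but we have no closed formula for it. We do not know the mass $1-\tau(h^{-1})$ of the singular part in closed form either.
\item For $|\alpha|\le\alpha_c$ we have $\tau(h^{-1}W_\xi(s))=\langle v,\xi\rangle$. By Theorem \ref{growth} and \eqref{haagerup}, the density $h^{-1}$ is therefore bounded when $|\alpha|<\alpha_c$. At $|\alpha|=\alpha_c$ it is integrable but not square integrable.
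\item Proposition \ref{equiv} settles, for $|q|<1$ and $d\ge2$, the question of \cite{BEH} on the range of strict positivity of the operators $P^{(n)}_{\alpha,q}$. We have not considered $|q|\ge1$, nor involutions of $H$ that fail to preserve $H_\R$.
\end{itemize}

\end{document}
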